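\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bs}{\boldsymbol\varsigma}
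\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hav}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}

\title[Quantum particles under a collective measurement]{Conditional propagation of chaos and optimal control for quantum particles under a collective measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove conditional propagation of chaos, with an algebraic rate, for the Belavkin filter of $N$ interacting finite-level particles coupled to a Hermitian collective channel of order one. Each particle is also monitored in an informationally complete way, possibly with inefficient detectors. In the limit the collective channel acts as a Brownian rotation common to all particles, whatever the phase and efficiency with which it is read. We deduce that the optimal cost of centralized quantum feedback converges to the value of a mean field control problem with common noise. The proof builds the common noise from the martingale part of one macroscopic observable.
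\end{abstract}

\maketitle

\section{Introduction}

This paper determines the large $N$ behaviour of quantum filtering equations of the form
\begin{align}\label{eq:sme}
d\br_t={}&\Big(-i[\mathbf H_t,\br_t]+\sum_{j\le N}\sum_{a\le\bar q}\mathsf D[L_{a,j}]\br_t+\mathsf D[\bK]\br_t\Big)dt\\
&+\sum_{j\le N}\sum_{a\le q}\mathsf M[L_{a,j}]\br_t\,dW^{j,a}_t+\mathsf M[z\bK]\br_t\,dW^0_t,\notag
\end{align}
where $\br_t$ is a density matrix on $(\mathbb C^d)^{\otimes N}$ and
\[
\mathsf D[L]x=LxL^*-\tfrac12(L^*Lx+xL^*L),\qquad \mathsf M[L]x=Lx+xL^*-\tr(Lx+xL^*)\,x .
\]
The Hamiltonian $\mathbf H_t$ contains a mean field interaction and one control per particle. Every particle has $\bar q$ channels of its own, of which $q$ are observed. The operator $\bK=\sum_jK_j$ describes a channel shared by all particles, and the complex number $z$, $|z|\le1$, encodes the phase and efficiency of its detector. We show that the conditional one-particle states behave like conditionally independent copies of a McKean--Vlasov diffusion with a Brownian common noise, and that this limit does not depend on $z$; see Theorems~\ref{thm:noise} and~\ref{thm:chaos}. The estimate behind this is uniform over all feedback laws. It therefore also yields the convergence of optimal costs, Theorem~\ref{thm:control}.

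The mean field theory of continuously observed quantum systems was initiated by Kolokoltsov \cite{K1,K2}, who adapted the method of Pickl \cite{Pickl}. It was developed further in \cite{CAG,dBGH}, and Guo \cite{Guo} treated mixed states and inefficient detection. We refer to \cite{K3} for a survey and to \cite{CAAL} for control of the limiting filter. These limit theorems concern channels that act on single particles. The recent review \cite{LZGD} singles out conditional propagation of chaos under common or collective measurement noise as an important open problem. It also stresses that convergence under each prescribed feedback law does not give convergence of the optimal control problems. Quantitative convergence of $N$-particle quantum feedback control to its mean field limit is asked for in \cite[Open problem 6]{Sri}. We answer both questions for one Hermitian collective channel, under an observability assumption that cannot simply be dropped (Remark~\ref{rmk:main}).

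There are two obstacles. $(i)$ The model does not contain the common noise of its limit. If $z=\pm i$, the collective channel rotates all particles by the angle $\mp W^0$, and the problem is essentially classical. For real $z\neq0$ the same channel measures $\bK$ and entangles the particles, as in spin squeezing experiments \cite{TMW}. For $z=0$ it produces no useful record. $(ii)$ Pickl's method bounds the loss of fidelity between the particles and one-particle filters. The term $\mathsf D[\bK]$ destroys this fidelity at a rate of order one.

We deal with both by separating the motion along the orbits of the one-parameter group $x\mapsto e^{-isK}xe^{isK}$ from all other motion. On a short time interval starting at $t_k$, the displacement along the orbit is measured by the observable
\[
\bP_k=\frac1N\sum_j\big(-i[K,\rho_j(t_k)]\big)_j ,
\]
where $\rho_j$ is the conditional state of particle $j$. The collective channel increases the second moment of $\bP_k$ at an explicit rate that does not involve $z$. The individual measurements keep its conditional variance small. Hence the increase must appear as quadratic variation of its conditional mean, and after normalization this martingale is almost a Brownian motion. Rotating the one-particle filters by its increments recovers, to leading order, exactly the fidelity lost to $\mathsf D[\bK]$.

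Several ingredients have precedents. Removing a common noise by moving the frame along an orbit is a familiar device for translations \cite{CDLL}. In \cite{BEZ} the Wasserstein space is split into a translation orbit and its complement, so that second-order terms act on the orbit alone; we use the analogous splitting for rotations. Lemma~\ref{lem:dec} is a continuous-time form of the principle that local observations destroy correlations \cite{BH,Eldan}. That counting individual particles establishes a macroscopic phase is well known in physics \cite{JY,CD}. To handle unobserved channels we first observe them and then condition back; we claim no novelty for this device, and refer to \cite{Guo} for inefficient detection without a collective channel. For the convergence problem in classical mean field control see \cite{Lacker,DPT,CDJS}, and see \cite{Munoz} for a sharp use of repeated recoupling, which we need only in a crude form. Those results start from a classical particle system with a given noise, so they do not apply to \eqref{eq:sme}.

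Section~2 sets up the model. Section~3 states the limit theorems and Section~4 applies them to optimal control. Section~5 collects estimates on macroscopic observables. Theorems~\ref{thm:noise} and~\ref{thm:chaos} are proved in Sections~6 and~7, and the results of Section~4 in Section~8.

\medskip
\noindent\textbf{Notation.} $\Sb$ is the space of Hermitian $d\times d$ matrices, with inner product $x\cdot y=\tr(xy)$, and $\Dc\subset\Sb$ is the set of density matrices. We write $|\cdot|$ for the Hilbert--Schmidt norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\Wc$ for the $2$-Wasserstein distance on $\mathcal P(\Dc)$. For a matrix $O$, $O_j$ is its action on the $j$-th factor, and $\bar O=\frac1N\sum_jO_j$. For a random $X\in\Sb^N$ we set
\[
\bar X=\frac1N\sum_jX^j,\qquad \mu^X=\frac1N\sum_j\delta_{X^j},\qquad \|X\|^2=\frac1N\sum_j\E|X^j|^2 .
\]
The $L^p$ norm of a random variable is $\|\cdot\|_p$. Constants $C$ and $\Oc(\cdot)$ may depend on the horizon $T$ and on the one- and two-particle data. They never depend on $N$, $z$, the initial state or the control.

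\section{The particle system and its limit}

\subsection{The filter}
Let $A\subset\R^p$ be compact and convex, and let $H(u)=H_0+\sum_iu_iH_i$ with $H_i\in\Sb$. Let $\Phi$ be a Hermitian operator on $\mathbb C^d\otimes\mathbb C^d$ commuting with the swap. Fix $K\in\Sb$ and matrices $L_1,\dots,L_{\bar q}$. A channel $L$ read with efficiency $\gamma$ is represented by an observed channel $\sqrt\gamma L$ and an unobserved channel $\sqrt{1-\gamma}L$.

Under a reference probability $\Q$, let the records $Y^0$ and $Y^{j,a}$, $j\le N$, $a\le q$, be independent Brownian motions, and let $\zeta$ be an independent uniform variable. They generate a filtration $(\Fc_t)$, with $\zeta$ measurable at time $0$. A control is \emph{admissible} if it is an $A^N$-valued progressive process $u=(u^j)$. Thus each $u^j$ may use all the records. Put
\[
\mathbf H_t=\sum_jH(u_t^j)_j+\frac1N\sum_{j<l}\Phi_{jl},
\]
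and let $\Lc_t$ be the linear map in the drift of \eqref{eq:sme}. The unnormalized filter solves
\begin{equation}\label{eq:lin}
d\bs=\Lc_t\bs\,dt+\sum_j\sum_{a\le q}(L_{a,j}\bs+\bs L_{a,j}^*)\,dY^{j,a}+(z\bK\bs+\bar z\bs\bK)\,dY^0,\qquad \bs_0=\br_0 .
\end{equation}
We use the following standard facts \cite{BG,BHJ}. The solution is positive semidefinite and $\tr\bs$ is a positive martingale. Under the physical probability $\Pb=\tr\bs_T\cdot\Q$, the state $\br=\bs/\tr\bs$ solves \eqref{eq:sme}. Here, with $\av{\bA}_t=\tr(\br_t\bA)$, the innovations
\[
dW^{j,a}=dY^{j,a}-2\re\av{L_{a,j}}dt,\qquad dW^0=dY^0-2\re z\,\av{\bK}dt
\]
are independent Brownian motions. Expectations are under $\Pb$ unless indicated otherwise. For Hermitian $\bA$, equation \eqref{eq:sme} reads $d\av{\bA}=\av{\Lc_t^*\bA}dt+dM^{\bA}$, where
\begin{equation}\label{eq:mart}
dM^{\bA}=\sum_j\sum_{a\le q}2\re\big(\av{\bA L_{a,j}}-\av{\bA}\av{L_{a,j}}\big)dW^{j,a}
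+2\re\big(z\av{\bA\bK}-z\av{\bA}\av{\bK}\big)dW^0 .
\end{equation}
We write $\rho_{j_1\dots j_k}$ for the marginals of $\br$, and we set
\[
\bar\rho=\frac1N\sum_j\rho_j,\qquad \mu^N_t=\frac1N\sum_j\delta_{\rho_j(t)},\qquad
c_t(\bA,\bA')=\re\av{\bA\bA'}_t-\av{\bA}_t\av{\bA'}_t .
\]

\begin{definition}\label{def:close}
Let $\eta\in[0,1]$. The state $\br_0$ is $\eta$-close to $(x_1,\dots,x_N)\in\Dc^N$ if there are independent random pure states $\xi_j$ with $\E\xi_j=x_j$, and a state $\hat\br_0$ depending measurably on $(\xi_j)$, such that $\E\hat\br_0=\br_0$ and its marginals satisfy $\frac1N\sum_j\E[1-\xi_j\cdot\hat\rho_j(0)]\le\eta$.
\end{definition}

Every product $x_1\otimes\dots\otimes x_N$, pure or mixed, is $0$-close to $(x_j)$. If the $x_j$ are pure, any $\br_0$ is $\eta$-close to $(x_j)$ with $\eta=\frac1N\sum_j(1-x_j\cdot\rho_j(0))$.

\subsection{Equations driven along an orbit}
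For $x,m\in\Dc$ put $\Phi^m=\tr_2(\Phi(I\otimes m))$ and
\begin{gather*}
b(x,m,u)=-i[H(u)+\Phi^m,x]+\sum_{a\le\bar q}\mathsf D[L_a]x,\\
\sigma_a(x)=\mathsf M[L_a]x,\qquad g_a(x)=(L_a+L_a^*)\cdot x,\qquad Rx=-i[K,x].
\end{gather*}
The map $R$ is antisymmetric on $\Sb$, each $e^{sR}$ is an isometry of $\Dc$, and $\mathsf D[K]=\frac12R^2$.

Let $w$ be a real, adapted, c\`adl\`ag process with $w_0=0$. We write $dX=d\Xi+RX\diamond dw$ to mean that $e^{-wR}X$ is continuous with differential $e^{-wR}d\Xi$. The classical particle system driven by $w$ is
\begin{equation}\label{eq:part}
dX^j=b(X^j,\bar X,u^j)\,dt+\sum_{a\le q}\sigma_a(X^j)\,dW^{j,a}+RX^j\diamond dw,\qquad j\le N .
\end{equation}
The processes $e^{-wR}X^j$ solve one-particle filtering equations with rotated operators. Hence \eqref{eq:part} has a unique $\Dc^N$-valued solution, both for a given control and for a Lipschitz feedback $u^j=\alpha(X^j)$.

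\begin{lemma}\label{lem:stab}
Let $X$ and $X'$ be $\Dc^N$-valued solutions of \eqref{eq:part} driven by $w$ and $w'$, with the same control or the same Lipschitz feedback. Allow an extra drift $f^j\,dt$ in the equation for $X'$. Then
\[
\|X_t-X'_t\|\le e^{Ct}\|X_0-X'_0\|+C\|w_t-w'_t\|_2+C\Big(\int_0^t\|w_s-w'_s\|_2^2+\|f_s\|^2\,ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The coefficients of the equation for $e^{-wR}X$ are globally Lipschitz in $w$ and in the rotated states. Apply It\^o's formula to $|e^{-wR}X^j-e^{-w'R}X'^j|^2$, average over $j$, use Gronwall's lemma, and rotate back.
\end{proof}

Fix a Lipschitz $\alpha:\Dc\to\R^p$. For deterministic $w$, let $\Gamma_t^\alpha(\mu,w)$ be the law at time $t$ of the McKean--Vlasov version of \eqref{eq:part}, in which $u=\alpha(X)$, $\bar X$ is replaced by $\E X$, and $X_0\sim\mu$. The same proof gives
\begin{equation}\label{eq:flow}
\Wc\big(\Gamma^\alpha_t(\mu,w),\Gamma^\alpha_t(\mu',w')\big)\le e^{Ct}\Wc(\mu,\mu')+C\sup_{s\le t}|w_s-w'_s| .
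\end{equation}
If $B$ is a Brownian motion independent of $(X_0,W)$, It\^o's formula shows that $\Gamma^\alpha_t(\mu,B)=\Law(X_t\,|\,B)$, where $X$ solves
\begin{equation}\label{eq:limit}
dX=\Big(b(X,m,u)+\tfrac12R^2X\Big)dt+\sum_{a\le q}\sigma_a(X)\,dW^a+RX\,dB,\qquad m_t=\E[X_t\,|\,B],
\end{equation}
with $u=\alpha(X)$. This is our limit equation.

\section{Emergence of the common noise and our main results}

The following hypothesis is in force throughout the paper.

\begin{assumption}\label{ass}
The Hermitian matrices among the observed $L_1,\dots,L_q$, together with the identity, span $\Sb$. The matrix $K$ is not a multiple of the identity.
\end{assumption}

For qubits it is enough to monitor the three Pauli matrices, at any positive rate and efficiency. The condition on $K$ only excludes a trivial collective channel. Given $\eta$, we set
\[
\e=\eta+N^{-1/84},\qquad \mathfrak r=N^{-1/(d^2+3)},\qquad \lambda=\e^{1/6}+\mathfrak r^{1/4}.
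\]
The core of the paper is the following pathwise approximation.

\begin{thm}\label{thm:noise}
Let $\br_0$ be $\eta$-close to $(x_j)$. For every admissible control there is a continuous $(\Fc_t)$-martingale $B^N$, starting at $0$, such that
\begin{equation}\label{eq:qv}
\E\sup_{t\le T}\big|[B^N]_t-t\big|\le C\e ,
\end{equation}
and such that the solution $X$ of \eqref{eq:part} with $w=B^N$ and $X_0^j=x_j$ satisfies
\begin{equation}\label{eq:main}
\sup_{t\le T}\frac1N\sum_j\E|\rho_j(t)-X^j_t|^2\le C\e .
\end{equation}
\end{thm}

The martingale $B^N$ is a function of the records, so in general it is not independent of the $W^{j,a}$. It nevertheless acts on the population as an independent noise would.

\begin{thm}[Conditional propagation of chaos]\label{thm:chaos}
Let $\br_0$ be $\eta$-close to $(x_j)$ and put $\mu_0=\frac1N\sum_j\delta_{x_j}$. Let $u^j=\alpha(\rho_j)$ with $\alpha:\Dc\to A$ Lipschitz. On an extension of the probability space there is a Brownian motion $B$ such that, with $C$ depending also on $\alpha$,
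\[
\sup_{t\le T}\E\,\Wc\big(\mu^N_t,\Gamma^\alpha_t(\mu_0,B)\big)\le C\lambda .
\]
Moreover, for every $k$,
\begin{equation}\label{eq:fact}
\frac1{N^k}\sum_{j_1,\dots,j_k\ {\rm distinct}}\E\int_0^T\big|\rho_{j_1\dots j_k}-\rho_{j_1}\otimes\dots\otimes\rho_{j_k}\big|^2dt\le\frac{C_k}N .
\end{equation}
\end{thm}

\begin{rmk}\label{rmk:main}
$(i)$ Some observability is necessary. Remove the Hamiltonian and the individual channels, and take $\br_0=x^{\otimes N}$ with $x$ pure and $Rx\ne0$. For $z=-i$ one finds $\rho_j(t)=e^{W_t^0R}x$, which is pure. For $z=0$ one finds $\rho_j(t)=e^{tR^2/2}x$, which is deterministic and mixed. The limit then depends on $z$.

$(ii)$ The exponents are not meant to be sharp. Several non-commuting collective channels and infinite-dimensional particles are not treated here.
\end{rmk}

\section{Application to optimal feedback control}

Let $\ell:A\to\R$ be convex and continuous, and let $F,G:\mathcal P(\Dc)\to\R$ be Lipschitz for $\Wc$. No convexity of $F$ or $G$ is assumed. The value of the $N$-particle problem is
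\[
V^N(\br_0)=\inf_{u\ {\rm admissible}}\E\Big[\int_0^T\Big(\frac1N\sum_j\ell(u_t^j)+F(\mu_t^N)\Big)dt+G(\mu_T^N)\Big].
\]
In the limit problem, $X$ solves \eqref{eq:limit} with $X_0\sim\mu$. The control is $A$-valued and progressive for the filtration generated by $X_0$, $W$, $B$ and an independent uniform variable. With $\mu_t=\Law(X_t\,|\,B)$, its value is
\[
U(\mu)=\inf_u\E\Big[\int_0^T\big(\ell(u_t)+F(\mu_t)\big)dt+G(\mu_T)\Big].
\]

\begin{thm}\label{thm:control}
If $\br_0$ is $\eta$-close to $(x_j)$, then
\[
\Big|V^N(\br_0)-U\Big(\frac1N\sum_j\delta_{x_j}\Big)\Big|\le C\lambda^{1/3}.
\]
In particular, for product initial states the error is at most $CN^{-c}$, where $c>0$ depends only on $d$.
\end{thm}

Thus reading the collective channel, and the entanglement this creates, has no effect on the optimal cost per particle in the limit. We can also start from strongly entangled states, such as GHZ or Dicke states.

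\begin{corollary}\label{cor:bose}
Let $\br_0^N$ be supported on the symmetric subspace of $(\mathbb C^d)^{\otimes N}$. Suppose that for some $\mathfrak m\in\mathcal P(\Dc)$ and every $k$, its $k$-particle marginals converge to $\int x^{\otimes k}\mathfrak m(dx)$. Then
\[
\lim_{N\to\infty}V^N(\br_0^N)=\int U(\delta_x)\,\mathfrak m(dx).
\]
\end{corollary}

By the quantum de Finetti theorem \cite{HM}, every sequence of states on the symmetric subspaces has a subsequence to which this applies.

\begin{rmk}
In the Bellman equation formally associated with $U$, the collective channel contributes the single term $\frac12\frac{d^2}{ds^2}U(t,(e^{sR})_\sharp\mu)|_{s=0}$. This is the analogue for rotations of the partial Hessian in \cite{BEZ}. Our proofs do not use that equation, and we do not address the comparison principle for it, which is the other half of \cite[Open problem 6]{Sri}.
\end{rmk}

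\section{Auxiliary results}

\subsection{Averages}
An \emph{average} is an operator $\frac1N\sum_j(O^j)_j$ with $O^j\in\Sb$ and $|O^j|\le C$. The commutator of two averages has operator norm $\Oc(1/N)$. Define the derivation $\pa\bA=i[\bK,\bA]$. It maps averages to averages, and
\begin{equation}\label{eq:der}
\pa O_j=-(RO)_j,\qquad \av{\pa O_j}=O\cdot R\rho_j .
\end{equation}
Write $\Phi=\sum_sS_s\otimes S'_s$ with $S_s,S_s'\in\Sb$. For $|O|\le C$,
\begin{equation}\label{eq:gen}
\Lc_t^*O_j=\Big(i[H(u^j_t),O]+\sum_{a\le\bar q}\mathsf D[L_a]^*O+\tfrac12R^2O\Big)_j+\sum_s(i[S_s,O])_j\,\bar S'_s+\Oc(1/N).
\end{equation}
More generally, $\|\Lc_t^*\bA\|_{\rm op}\le C_k\|\bA\|_{\rm op}$ if $\bA$ acts on $k$ particles. Direct expansion gives
\begin{equation}\label{eq:carre}
\Lc_t^*(\bA\bA')=(\Lc_t^*\bA)\bA'+\bA\,\Lc_t^*\bA'+\pa\bA\,\pa\bA'+\sum_{l}\sum_{a\le\bar q}[L_{a,l}^*,\bA]\,[\bA',L_{a,l}].
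\end{equation}
The last sum is $\Oc(1/N)$ if $\bA'$ is a product of at most two averages and $\bA$ is either such a product or a bounded one-particle operator.

\subsection{Two consequences of the individual measurements}
The next two lemmas hold for every initial state and every admissible control. Put
\[
\kappa_t=\frac1N+\Big(\frac1{N^2}\sum_{j\ne l}|\rho_{jl}(t)-\rho_j(t)\otimes\rho_l(t)|^2\Big)^{1/2},\qquad
v_t=\frac1N\sum_j|R\rho_j(t)|^2 .
\]

\begin{lemma}\label{lem:dec}
Estimate \eqref{eq:fact} holds, and $\E\int_0^T\kappa_t^2\,dt\le C/N$. For every average $\bP$,
\begin{equation}\label{eq:var}
c_t(\bP,\bP)+c_t(\Lc_t^*\bP,\Lc_t^*\bP)\le C\kappa_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bA$ be Hermitian of norm one, acting on a set $J$ of $k-1$ particles. Since $\av{\bA}$ and its drift are bounded, $\E[M^{\bA}]_T\le C_k$. If $l\notin J$ and $L_a$ is Hermitian, the coefficient of $dW^{l,a}$ in \eqref{eq:mart} is $2c_t(\bA,L_{a,l})$. Let $\bA$ run over a basis and use Assumption~\ref{ass} to get
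\[
\sum_{l\notin J}\E\int_0^T|\rho_{J\cup\{l\}}-\rho_J\otimes\rho_l|^2dt\le C_k .
\]
Induction on $k$ gives \eqref{eq:fact}, and the case $k=2$ gives the bound on $\kappa$.

Expanding the variance gives $c_t(\bP,\bP)\le C\kappa_t$. For two averages with means $p$ and $p'$,
\[
|(\bP\bP'-pp')\br^{1/2}|\le\|\bP\|_{\rm op}|(\bP'-p')\br^{1/2}|+|p'|\,|(\bP-p)\br^{1/2}|\le C\sqrt{\kappa_t}.
\]
By \eqref{eq:gen}, $\Lc_t^*\bP$ is the sum of an average, boundedly many such products, and $\Oc(1/N)$. This proves \eqref{eq:var}.
\end{proof}

The second lemma says that the population is rarely invariant under $e^{sR}$, so that its position on the orbit is well defined.

\begin{lemma}\label{lem:spread}
For $\iota\in(0,1]$ we have $\int_0^T\Pb(v_t\le\iota)\,dt\le C\sqrt\iota$.
\end{lemma}

\begin{proof}
We claim that $|Rx|^2+\sum_{a\le q}|R\sigma_a(x)|^2\ge c_0>0$ on $\Dc$. By compactness it suffices to exclude a zero. At a zero, $x$ commutes with $K$, and $0=R\sigma_a(x)=(RL_a)x+x(RL_a)$ for every Hermitian observed $L_a$. Hence $(RO)x+x(RO)=0$ for all $O\in\Sb$. In a joint eigenbasis of $x$ and $K$, choose $e$ with $x$-eigenvalue $x_e>0$, and choose $f$ with a different $K$-eigenvalue. For $O=ef^*+fe^*$ we obtain $(x_e+x_f)RO=0$ although $RO\ne0$, a contradiction.

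We may assume $\iota\le c_0/2$. The process $y=N^{-1/2}(R\rho_j)_{j\le N}$ and its drift are bounded, and $|y|^2=v$. The coefficient of $dW^{j,a}$ in $d\rho_j$ is $\sigma_a(\rho_j)$. So the trace of the quadratic variation of $y$ grows at rate at least $c_0-v$. The function $(|y|^2+\iota)^{1/2}$ is convex and $1$-Lipschitz, and its Hessian is at least $(8\iota)^{-1/2}I$ on $\{|y|^2\le\iota\}$. It\^o's formula for this function gives the result.
\end{proof}

\subsection{The fully observed filter}\label{ss:full}
Enlarge the reference space by the variables $\xi_j$ of Definition~\ref{def:close} and by Brownian motions $Y^{j,a}$, $q<a\le\bar q$, all independent. Let $(\hat\Fc_t)$ be the enlarged filtration. Let $\hat\bs$ solve \eqref{eq:lin} from $\hat\br_0$, with the same control and with the sum extended to $a\le\bar q$. Then $\E^{\Q}[\hat\bs_t\,|\,\Fc_t]=\bs_t$. We extend $\Pb$ by the density $\tr\hat\bs_T$. By Bayes' formula, $\hat\br=\hat\bs/\tr\hat\bs$ satisfies
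\[
\E[\hat\br_t\,|\,\Fc_t]=\br_t .
\]
Objects attached to $\hat\br$ carry a hat, and $\hav{\bA}_t=\tr(\hat\br_t\bA)$.

For an $\Fc_t$-measurable Hermitian $\bA$, put $\mathfrak s_t(\bA)^2=\hav{(\bA-\av{\bA}_t)^2}_t$. Its conditional mean given $\Fc_t$ is $c_t(\bA,\bA)$. The Cauchy--Schwarz inequality and \eqref{eq:var} give
\begin{equation}\label{eq:conc}
\big|\hav{\bA'\bA}_t-\hav{\bA'}_t\av{\bA}_t\big|\le\|\bA'\|_{\rm op}\,\mathfrak s_t(\bA),\qquad
\E\big[\mathfrak s_t(\bP)+\mathfrak s_t(\Lc_t^*\bP)\big]\le C\,\E\sqrt{\kappa_t},
\end{equation}
for every operator $\bA'$ and every $\Fc_t$-measurable average $\bP$.

\begin{lemma}\label{lem:cov}
Fix $s<s'$, write $\Delta$ for increments over $[s,s']$, and put
\[
e(s,s')=\E\Big[\sqrt{\kappa_s}+\sqrt{\kappa_{s'}}+\int_s^{s'}\sqrt{\kappa_t}\,dt\Big].
\]
Let $\bP$ be an $\Fc_s$-measurable average.
\begin{itemize}
\item[(i)] $\E|\Delta M^{\bP}-\Delta\hat M^{\bP}|\le Ce(s,s')$.
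\item[(ii)] If $\bA$ is an $\hat\Fc_s$-measurable average or bounded Hermitian one-particle operator, then
\[
\E\Big|\E\Big[\Delta\hat M^{\bA}\Delta\hat M^{\bP}-\int_s^{s'}\hav{\pa\bA}_t\av{\pa\bP}_t\,dt\,\Big|\,\hat\Fc_s\Big]\Big|\le Ce(s,s').
\]
The same holds for the original filter, with $M$, $\av{\cdot}$, $\Fc_s$ in place of $\hat M$, $\hav{\cdot}$, $\hat\Fc_s$.
\item[(iii)] If $\av{\bP}_s=0$, then $\E|\Delta M^{\bP}|^4+\E|\Delta\hat M^{\bP}|^4\le C\big((s'-s)^2+\E\kappa_s\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\Delta M^{\bP}=\av{\bP}_{s'}-\av{\bP}_s-\int_s^{s'}\av{\Lc_t^*\bP}_tdt$, and likewise for $\hat M^{\bP}$. Subtract and use \eqref{eq:conc} with $\bA'=I$.

(ii) By It\^o's formula and \eqref{eq:carre}, the process $\hat c_t(\bA,\bP)+[\hat M^{\bA},\hat M^{\bP}]_t$ has drift
\[
\hat c_t(\Lc_t^*\bA,\bP)+\hat c_t(\bA,\Lc_t^*\bP)+\re\hav{\pa\bA\,\pa\bP}_t+\Oc(1/N).
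\]
By \eqref{eq:conc}, the first two terms and $\hat c_t(\bA,\bP)$ itself have $L^1$ norm at most $C\E\sqrt{\kappa_t}$. The third term equals $\hav{\pa\bA}_t\av{\pa\bP}_t$ up to an error of the same size. Integrate and condition on $\hat\Fc_s$. For the original filter use \eqref{eq:var} in place of \eqref{eq:conc}.

(iii) By \eqref{eq:carre}, $\|\Lc_t^*(\bP^2)\|_{\rm op}\le C$. Also $\pa(\bP^2)=2(\pa\bP)\bP+\Oc(1/N)$, so $\av{(\pa(\bP^2))^2}\le C\av{\bP^2}+C/N$. Apply \eqref{eq:carre} with $\bA=\bA'=\bP^2$ and use Cauchy--Schwarz to get
\[
\av{\Lc_t^*(\bP^4)}\le C\av{\bP^4}^{1/2}+C/N .
\]
Thus $y(t)=\E\av{\bP^4}_t+1/N$ satisfies $y'\le C\sqrt y$. Since $\av{\bP}_s=0$, we have $y(s)\le C\E\kappa_s$. Hence $y\le C((s'-s)^2+\E\kappa_s)$ on $[s,s']$. By Jensen's inequality, $y(t)$ dominates both $\E\av{\bP}_t^4$ and $\E\hav{\bP}_t^4$. The drifts of these two processes are bounded, and (iii) follows.
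\end{proof}

\section{Proof of Theorem~\ref{thm:noise}}

We construct $B^N$ on a suitable time grid in Step 1 and check its quadratic variation in Step 2. Step 3 contains the main cancellation, which shows that the fully observed particles stay close to one-particle filters rotated by $B^N$. In Step 4 an entropy estimate removes the hidden variables, and Step 5 concludes.

Put $h=N^{-1/6}$ and $\iota=h^{1/7}$, so that
\begin{equation}\label{eq:par}
\iota^{-3}\sqrt h=\sqrt\iota=N^{-1/84}\le\e .
\end{equation}
We may assume that $2h\le T$.

\medskip
\noindent\emph{Step 1: Construction of $B^N$.} For $\vartheta\in[0,h)$, let $t_0<\dots<t_n$ be the points of $\vartheta+h\mathbb Z$ in $[0,T]$. Averaging over $\vartheta$ and using Lemmas~\ref{lem:dec} and~\ref{lem:spread}, we find a $\vartheta$ for which
\begin{equation}\label{eq:grid}
h\sum_k\E\kappa_{t_k}^2\le\frac CN,\qquad h\sum_k\Pb(v_{t_k}\le\iota)\le C\sqrt\iota .
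\end{equation}
By Jensen's inequality, $\sum_k\E\kappa_{t_k}\le CN^{-1/2}/h=Ch^2$ and $\sum_k\E\sqrt{\kappa_{t_k}}\le CN^{-1/4}/h=C\sqrt h$. Let
\[
\omega_k^2=\frac1N\sum_j\E\sup_{t_k\le t\le t_{k+1}}\big(|\rho_j(t)-\rho_j(t_k)|^2+|\hat\rho_j(t)-\hat\rho_j(t_k)|^2\big).
\]
The processes $\rho_j$ and $\hat\rho_j$ are bounded and have bounded drifts, so Doob's inequality gives $\sum_k\omega_k^2\le C$. Therefore
\begin{equation}\label{eq:rk}
r_k:=e(t_k,t_{k+1})+h\omega_k+h^{3/2}\qquad\text{satisfies}\qquad\sum_kr_k\le C\sqrt h .
\end{equation}

Let $\bP_k=\frac1N\sum_j(R\rho_j(t_k))_j$. By the antisymmetry of $R$ and \eqref{eq:der},
\[
\av{\bP_k}_{t_k}=0,\qquad \av{\pa\bP_k}_t=\frac1N\sum_jR\rho_j(t_k)\cdot R\rho_j(t),
\]
and the latter equals $v_{t_k}$ at $t=t_k$. Put $\chi_k=\mathbf 1_{\{v_{t_k}>\iota\}}$ and $\theta_k=\chi_k/(v_{t_k}\vee\iota)$. Define
\[
dB^N=\theta_k\,dM^{\bP_k}\quad\text{on }[t_k,t_{k+1}],
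\]
and let $B^N$ be constant on $[0,t_0]$ and on $[t_n,T]$. With $\Delta$ now denoting increments over $[t_k,t_{k+1}]$, let $\beta_k=\theta_k\Delta M^{\bP_k}$ and $\hat\beta_k=\theta_k\Delta\hat M^{\bP_k}$. Parts (i) and (iii) of Lemma~\ref{lem:cov} give
\begin{equation}\label{eq:b1}
\E|\beta_k-\hat\beta_k|\le C\iota^{-1}r_k,\qquad \|\beta_k\|_4+\|\hat\beta_k\|_4\le C\iota^{-1}\sqrt h .
\end{equation}
Apply part (ii) with $\bA=\bP_k$. Replace $\hav{\pa\bP_k}$ by $\av{\pa\bP_k}$ using \eqref{eq:conc}, and freeze the integrand at $t_k$, which costs $Ch\omega_k$. This yields
\begin{equation}\label{eq:b2}
\E\big|\E[\beta_k^2\,|\,\Fc_{t_k}]-h\chi_k\big|+\E\big|\E[\hat\beta_k^2\,|\,\hat\Fc_{t_k}]-h\chi_k\big|\le C\iota^{-2}r_k .
\end{equation}
Next apply part (ii) with $\bA=(O^j)_j$, for bounded $\hat\Fc_{t_k}$-measurable $O^j\in\Sb$. The drift part of $\Delta\hat\rho_j$ is $\Oc(h)$. Writing $\bar\E$ for expectation combined with the average over $j$, we get
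\begin{equation}\label{eq:b3}
\bar\E\big[\hat\beta_k\,O^j\cdot\Delta\hat\rho_j\big]=h\,\bar\E\big[\chi_k\,O^j\cdot R\hat\rho_j(t_k)\big]+\Oc(\iota^{-1}r_k).
\end{equation}

\medskip
\noindent\emph{Step 2: The quadratic variation.} By the Burkholder--Davis--Gundy inequality and \eqref{eq:b1},
\[
\sum_k\E(\Delta[B^N])^2\le C\sum_k\E\beta_k^4\le C\iota^{-4}h .
\]
Hence the partial sums of the martingale differences $\Delta[B^N]-\E[\beta_k^2\,|\,\Fc_{t_k}]$ have maximum $\Oc(\iota^{-2}\sqrt h)$ in $L^2$. The same bound holds for $\max_k\Delta[B^N]$. Together with \eqref{eq:b2}, \eqref{eq:grid}, \eqref{eq:rk} and \eqref{eq:par}, this proves \eqref{eq:qv}.

\medskip
\noindent\emph{Step 3: The fidelity estimate.} Let $w$ be the step function that starts at $0$ and jumps by $\beta_k$ at $t_{k+1}$. Let $\hat\varsigma_j$ solve the linear equation
\begin{equation}\label{eq:onelin}
d\hat\varsigma_j=b(\hat\varsigma_j,\bar\rho,u^j)\,dt+\sum_{a\le\bar q}(L_a\hat\varsigma_j+\hat\varsigma_jL_a^*)\,dY^{j,a}+R\hat\varsigma_j\diamond dw,\qquad\hat\varsigma_j(0)=\xi_j .
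\end{equation}
Its normalization $\hat\gamma_j\in\Dc$ is replaced by $e^{\beta_kR}\hat\gamma_j$ at $t_{k+1}$. Between grid points it satisfies
\[
d\hat\gamma_j=b(\hat\gamma_j,\bar\rho,u^j)\,dt+\sum_{a\le\bar q}\sigma_a(\hat\gamma_j)\Big(d\hat W^{j,a}+\big(g_a(\hat\rho_j)-g_a(\hat\gamma_j)\big)dt\Big).
\]
We bound $\phi(t)=\bar\E[\hat\rho_j(t)\cdot\hat\gamma_j(t)]$ from below, starting from $\phi(0)\ge1-\eta$.

By \eqref{eq:gen} and \eqref{eq:conc}, the drift of $\hat\rho_j$ is $b(\hat\rho_j,\bar\rho,u^j)+\frac12R^2\hat\rho_j$, up to an error of $L^1$ norm $C\E\sqrt{\kappa_t}$. The coefficient of $d\hat W^{j,a}$ in $d\hat\rho_j$ is $\sigma_a(\hat\rho_j)$, and the other noises are orthogonal to those driving $\hat\gamma_j$. In the drift of $x\cdot y$, with $x=\hat\rho_j$ and $y=\hat\gamma_j$, the Hamiltonian terms cancel. Expanding the definitions, channel $a$ contributes
\[
\mathsf D[L_a]x\cdot y+x\cdot\mathsf D[L_a]y+(g_a(x)-g_a(y))\,x\cdot\sigma_a(y)+\sigma_a(x)\cdot\sigma_a(y)=\tr(x\Lambda_ay\Lambda_a)\ge0,
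\]
where $\Lambda_a=L_a+L_a^*-g_a(y)I$. What remains is $\frac12R^2x\cdot y=-\frac12Rx\cdot Ry$. Put
\[
x_0=\hat\rho_j(t_k),\qquad y_0=\hat\gamma_j(t_k),\qquad Q=Rx_0\cdot Ry_0 .
\]
Since $\hat\gamma_j$ moves by $\Oc(\sqrt h)$ in $L^4$ during $[t_k,t_{k+1})$, we conclude that
\begin{equation}\label{eq:loss}
\phi(t_{k+1}-)-\phi(t_k)\ge-\frac h2\,\bar\E Q-Cr_k .
\end{equation}

We now compute the gain at the jump. Let $x=\hat\rho_j(t_{k+1})=x_0+\Delta x$ and $y=\hat\gamma_j(t_{k+1}-)=y_0+\Delta y$. By Taylor's formula,
\[
x\cdot e^{\beta_kR}y-x\cdot y=\hat\beta_k\,x\cdot Ry-\tfrac12\hat\beta_k^2\,Rx\cdot Ry+\Oc\big(|\hat\beta_k|^3+|\beta_k-\hat\beta_k|\big).
\]
By \eqref{eq:b1}, the remainder has expectation $\Oc(\iota^{-3}r_k)$. In the quadratic term, replacing $Rx\cdot Ry$ by $Q$ costs $C\|\hat\beta_k\|_4^2(\omega_k+\sqrt h)$. So by \eqref{eq:b2} this term contributes $-\frac h2\bar\E[\chi_kQ]+\Oc(\iota^{-2}r_k)$. For the linear term write
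\[
x\cdot Ry=x_0\cdot Ry_0+\Delta x\cdot Ry_0+x_0\cdot R\Delta y+\Delta x\cdot R\Delta y ,
\]
multiply by $\hat\beta_k$, and apply $\bar\E$ to the four pieces.
\begin{itemize}
\item The first gives $0$, because $\E[\hat\beta_k\,|\,\hat\Fc_{t_k}]=0$.
\item The second gives $h\bar\E[\chi_kQ]+\Oc(\iota^{-1}r_k)$, by \eqref{eq:b3} with $O^j=Ry_0$.
\item For the third, the noises $\hat W^{j,a}$ are independent, so the average over $j$ of $x_0\cdot R\Delta y$ has $L^2$ norm at most $C(h+\sqrt{h/N})\le Ch$. It gives $\Oc(\iota^{-1}h^{3/2})$.
\item The fourth gives $\Oc(\iota^{-1}h\omega_k)$, by H\"older's inequality.
\end{itemize}
The total gain is $\frac h2\bar\E[\chi_kQ]+\Oc(\iota^{-3}r_k)$. It cancels the loss \eqref{eq:loss} on $\{\chi_k=1\}$, and so
\[
\phi(t_{k+1})-\phi(t_k)\ge-Ch\,\Pb(v_{t_k}\le\iota)-C\iota^{-3}r_k .
\]
Sum over $k$, and note that $\phi$ changes by $\Oc(h)$ on any interval without jumps. By \eqref{eq:par}--\eqref{eq:rk} we get $1-\phi\le C\e$ on $[0,T]$. Since $|x-y|^2\le2(1-x\cdot y)$ on $\Dc$,
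\begin{equation}\label{eq:fine}
\sup_{t\le T}\bar\E|\hat\rho_j(t)-\hat\gamma_j(t)|^2\le C\e .
\end{equation}

\medskip
\noindent\emph{Step 4: Removing the hidden variables.} Let $\mathcal E$ be the stochastic exponential of $\int2\re z\,\av{\bK}\,dY^0$. Let $\Pb'$ have density process $\mathcal E_t\prod_j\tr\hat\varsigma_j(t)$ with respect to $\Q$. Under $\Pb'$ the record $Y^{j,a}$ has drift $g_a(\hat\gamma_j)$. By Girsanov's theorem, the relative entropy is
\[
\Ent(\Pb\,|\,\Pb')=\frac12\E\int_0^T\Big(\sum_{j,a}|g_a(\hat\rho_j)-g_a(\hat\gamma_j)|^2+4(\re z)^2\big(\hav{\bK}-\av{\bK}\big)^2\Big)dt .
\]
The first part is at most $CN\e$ by \eqref{eq:fine}. For the second, put $\upsilon_t=2|\re z|\,c_t(\bK,\bK)/N$. Given $\Fc_t$, the second integrand has mean at most $4(\re z)^2c_t(\bK,\bK)\le2N\upsilon_t$.

By \eqref{eq:mart}, $\upsilon_t$ is the modulus of the coefficient of $dW^0$ in $M^{\bar K}$. Thus $\E\int_0^T\upsilon^2dt\le C$, and the two intervals $[0,t_0]$ and $[t_n,T]$ contribute $\Oc(\sqrt h)$ to $\E\int\upsilon\,dt$. Since $\pa\bar K=0$, Lemma~\ref{lem:cov}(ii) with $\bA=\bP=\bar K$ gives
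\[
\E\int_{t_0}^{t_n}\upsilon^2dt\le C\sum_kr_k\le C\sqrt h .
\]
Hence $\E\int_0^T\upsilon\,dt\le Ch^{1/4}\le C\e$, and
\begin{equation}\label{eq:ent}
\Ent(\Pb\,|\,\Pb')\le CN\e .
\end{equation}

Fix $t$, and let $\Xi_j$ consist of $\xi_j$ and the hidden records $Y^{j,a}$, $a>q$, up to time $t$. The processes $u$, $\bar\rho$, $w$ and $\mathcal E$ are $(\Fc_t)$-adapted. So $\hat\varsigma_j(t)$ is measurable for $\Fc_t\vee\sigma(\Xi_j)$, and the density of $\Pb'$ factorizes. It follows that under $\Pb'$ the $\Xi_j$ are conditionally independent given $\Fc_t$, and that
\[
\E^{\Pb'}[\hat\gamma_j(t)\,|\,\Fc_t]=\gamma_j(t):=\frac{\varsigma_j(t)}{\tr\varsigma_j(t)},\qquad \varsigma_j(t)=\E^{\Q}[\hat\varsigma_j(t)\,|\,\Fc_t].
\]
Let $\nu_j$ and $\nu'_j$ be the conditional laws of $\Xi_j$ given $\Fc_t$ under $\Pb$ and $\Pb'$. The chain rule and the superadditivity of entropy relative to a product measure give $\sum_j\E\Ent(\nu_j|\nu_j')\le\Ent(\Pb|\Pb')$. By Pinsker's inequality and \eqref{eq:ent},
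\[
\bar\E\big|\E[\hat\gamma_j(t)\,|\,\Fc_t]-\gamma_j(t)\big|^2\le C\e .
\]
As $\rho_j(t)=\E[\hat\rho_j(t)\,|\,\Fc_t]$, estimate \eqref{eq:fine} now yields
\begin{equation}\label{eq:coarse}
\sup_{t\le T}\bar\E|\rho_j(t)-\gamma_j(t)|^2\le C\e .
\end{equation}

\medskip
\noindent\emph{Step 5: Conclusion.} The process $\varsigma_j$ solves \eqref{eq:onelin} from $x_j$, with the sum restricted to $a\le q$. Since $dY^{j,a}=dW^{j,a}+g_a(\rho_j)dt$, the family $(\gamma_j)$ solves \eqref{eq:part} driven by $w$, with an extra drift bounded by $C(|\rho_j-\gamma_j|+|\bar\rho-\bar\gamma|)$. Moreover $\|w_t-B^N_t\|_2\le C\iota^{-1}\sqrt h\le C\e$. Lemma~\ref{lem:stab} and \eqref{eq:coarse} give \eqref{eq:main}. \qed

\section{Proof of conditional propagation of chaos}

We need a law of large numbers for \eqref{eq:part} in which the driving path may depend on the individual noises. We obtain it by freezing the path on short intervals and recoupling at the end of each.

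If $Z^1,\dots,Z^N$ are independent and $\Dc$-valued, then
\begin{equation}\label{eq:samp}
\E\,\Wc(\mu^Z,\E\mu^Z)\le C\mathfrak r .
\end{equation}
Indeed, cut $\Dc$ into $M\le C\mathfrak r^{1-d^2}$ cells of diameter $\mathfrak r$. The expected total discrepancy of the cell masses is at most $\sqrt{M/N}\le C\mathfrak r^2$, so $\E\Wc^2\le C\mathfrak r^2$.

\begin{lemma}\label{lem:lln}
Let $B^N$ be as in Theorem~\ref{thm:noise}. Let $Z$ solve \eqref{eq:part} on $[s,T]$, with $w=B^N$, a Lipschitz feedback $\alpha$, and $\Fc_s$-measurable initial values. On an extension of the space there is a Brownian motion $B$, independent of $\Fc_s$, such that
\[
\sup_{s\le t\le T}\E\,\Wc\big(\mu^Z_t,\Gamma^\alpha_{t-s}(\mu^Z_s,B)\big)\le C\lambda .
\]
\end{lemma}

\begin{proof}
Shift time so that $s=0$, and subtract $B^N_s$ from the path. Put $\tau=\mathfrak r^{3/4}$ and $w'_t=B^N_{\tau\lfloor t/\tau\rfloor}$, and let $Z'$ be the solution driven by $w'$. By \eqref{eq:qv} and Lemma~\ref{lem:stab}, $\|Z_t-Z'_t\|\le C\sqrt{\tau+\e}$.

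Condition on $\Fc_{k\tau}$. On $[k\tau,(k+1)\tau)$, compare $Z'$ with particles that start from the same points and use the same noises, but in which $\bar Z'$ is replaced by the mean of $\Gamma^\alpha_{t-k\tau}(\mu^{Z'}_{k\tau},0)$. These particles are conditionally independent, and the average of their laws is $\Gamma^\alpha_{t-k\tau}(\mu^{Z'}_{k\tau},0)$. Their empirical mean is within $\Oc(N^{-1/2})$ of its expectation, so by Lemma~\ref{lem:stab} they are within $\Oc(N^{-1/2})$ of $Z'$. By \eqref{eq:samp},
\[
\E\,\Wc\big(\mu^{Z'}_t,\Gamma^\alpha_{t-k\tau}(\mu^{Z'}_{k\tau},0)\big)\le C\mathfrak r .
\]
At time $(k+1)\tau$ the particles and the flow $\Gamma^\alpha(\mu_0^Z,w')$ undergo the same isometry. Iterating with \eqref{eq:flow} gives
\[
\E\,\Wc\big(\mu_t^{Z'},\Gamma_t^\alpha(\mu_0^Z,w')\big)\le C\mathfrak r/\tau=C\mathfrak r^{1/4}.
\]

By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $B^N_t=B_{[B^N]_t}$ for a Brownian motion $B$ independent of the initial $\sigma$-field. By \eqref{eq:qv}, outside an event of probability $C\sqrt\e$, every $w'_t$ is the value of $B$ at a time within $\tau+\sqrt\e$ of $t$. The $1/3$-H\"older norm of $B$ on a bounded interval is integrable, so
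\[
\E\big[1\wedge\sup_t|w'_t-B_t|\big]\le C(\tau+\sqrt\e)^{1/3}\le C\lambda .
\]
Since $\Wc$ is bounded, \eqref{eq:flow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The process $X$ of Theorem~\ref{thm:noise} solves \eqref{eq:part} with the feedback $\alpha$, up to an extra drift bounded by $C|\rho_j-X^j|$. By Lemma~\ref{lem:stab} and \eqref{eq:main}, $(\rho_j)$ is within $C\sqrt\e$ of the exact solution $Z$ with that feedback. Apply Lemma~\ref{lem:lln} with $s=0$. Estimate \eqref{eq:fact} is part of Lemma~\ref{lem:dec}.
\end{proof}

\section{Proofs for optimal feedback control}

We compare both control problems with one discrete scheme, which alternates an uncontrolled step and an instantaneous control step.

\begin{proof}[Proof of Theorem~\ref{thm:control}]
\emph{Step 1: The scheme.} Let $n=\lceil\lambda^{-2/3}\rceil$ and $\tau=T/n$, so that $\e\le C\tau$. Put $C_ux=-i[H(u)-H_0,x]$ and $\Theta(x,u)=e^{\tau C_u}x$. For Lipschitz $\varphi$ on $\mathcal P(\Dc)$, define
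\[
\Sc\varphi(\mu)=\tau F(\mu)+\E\varphi\big(\Gamma^0_\tau(\mu,B)\big),\qquad
\Tc\varphi(\mu)=\min_\pi\Big\{\tau\int\ell(u)\,\pi(dx,du)+\varphi(\Theta_\sharp\pi)\Big\}.
\]
Here $\Gamma^0$ is the flow with $\alpha=0$, and the minimum is over $\pi\in\mathcal P(\Dc\times A)$ with first marginal $\mu$. By compactness a minimizer exists and can be chosen measurably in $\mu$.

Both operators are nonexpansive for the supremum norm. Since $\Theta(\cdot,u)$ is an isometry, gluing $\pi$ to an optimal coupling shows that $\Tc$ does not increase Lipschitz constants. By \eqref{eq:flow}, $\operatorname{Lip}(\Sc\varphi)\le e^{C\tau}\operatorname{Lip}(\varphi)+C\tau$. Hence
\[
\varphi_k=(\Sc\Tc)^{n-k}G,\qquad\psi_k=(\Tc\Sc)^{n-k}G
\]
are uniformly Lipschitz. On such functions $|\Tc\varphi-\varphi|\le C\tau$. The identity $\Tc(\Sc\Tc)^nG=(\Tc\Sc)^n\Tc G$ then gives
\begin{equation}\label{eq:order}
|\varphi_0-\psi_0|\le C\tau .
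\end{equation}

\medskip
\noindent\emph{Step 2: Splitting.} Fix an admissible control, and let $B^N$ and $X$ be given by Theorem~\ref{thm:noise}. Fix $s=k\tau$, let $\bar u^j$ be the time average of $u^j$ over $[s,s+\tau]$, and put $w=B^N-B^N_s$. By \eqref{eq:qv}, $\|w_t\|_2\le C\sqrt\tau$ on this interval. Let $Z$ solve \eqref{eq:part} with the same path and zero control, from $\Fc_s$-measurable points with $|Z_s^j-X^j_s|\le C\tau$. Both $X$ and $Z$ move by $\Oc(\sqrt\tau)$ in $\|\cdot\|$.

The process $D^j=e^{-wR}(X^j-Z^j)$ has the bounded drift $e^{-wR}C_{u^j}X^j$, together with further drift and diffusion coefficients of size $\Oc(|D^j|+|\bar D|)$. By Gronwall's lemma, $\|D_t\|\le C\tau$. So these further terms contribute $\Oc(\tau^{3/2})$, and
\[
D^j_{s+\tau}=D^j_s+\tau C_{\bar u^j}X^j_s+\Oc(\tau^{3/2})\qquad\text{in }\|\cdot\| .
\]
The first two terms on the right are bounded by $C\tau$ pointwise, so rotating back changes them by $\Oc(\tau^{3/2})$. We obtain two statements.
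\begin{itemize}
\item[(a)] If $Z_s=X_s$, then $\big\|\big(X^j_{s+\tau}-\Theta(Z^j_{s+\tau},\bar u^j)\big)_j\big\|\le C\tau^{3/2}$.
\item[(b)] If each $u^j$ is constant on the interval and $Z^j_s=\Theta(X^j_s,u^j)$, then $\|X_{s+\tau}-Z_{s+\tau}\|\le C\tau^{3/2}$.
\end{itemize}

\medskip
\noindent\emph{Step 3: The lower bound.} Take $Z_s=X_s$, and use the empirical measure of the pairs $(Z^j_{s+\tau},\bar u^j)$ as a competitor in $\Tc$. By (a), the convexity of $\ell$ and Lemma~\ref{lem:lln},
\begin{align*}
\E\Big[\int_s^{s+\tau}\frac1N\sum_j\ell(u^j)\,dt+\varphi_{k+1}(\mu^X_{s+\tau})\Big]
&\ge\E\,\Tc\varphi_{k+1}(\mu^Z_{s+\tau})-C\tau^{3/2}\\
&\ge\E\big[\varphi_k(\mu^X_s)-\tau F(\mu^X_s)\big]-C(\tau^{3/2}+\lambda).
\end{align*}
Replacing $\tau F(\mu_s^X)$ by $\int_s^{s+\tau}F(\mu^X_t)dt$ costs $C\tau^{3/2}$. Sum over $k$ and use \eqref{eq:main}. Since $n(\tau^{3/2}+\lambda)\le C\lambda^{1/3}$, we obtain
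\[
V^N(\br_0)\ge\varphi_0(\mu_0)-C\lambda^{1/3},\qquad\mu_0=\frac1N\sum_j\delta_{x_j}.
\]

\medskip
\noindent\emph{Step 4: The upper bound.} Define a control recursively. At time $s=k\tau$, select a minimizer $\pi$ for $\Tc(\Sc\psi_{k+1})(\mu^N_s)$. Using uniform variables extracted from $\zeta$ and not used before, draw the $u^j$ independently with laws $\pi(du\,|\,\rho_j(s))$, and hold them until $s+\tau$. This control is admissible. The fresh variables are independent of $\br_s$ under $\Pb$, because $\bs_s$ does not depend on them.

Take $Z$ as in (b). By \eqref{eq:samp} and \eqref{eq:main}, $\E\Wc(\mu_s^Z,\Theta_\sharp\pi)\le C\lambda$. Also $\Wc(\Theta_\sharp\pi,\mu^N_s)\le C\tau$. Then (b), Lemma~\ref{lem:lln} and \eqref{eq:main} give
\begin{align*}
&\E\Big[\int_s^{s+\tau}\Big(\frac1N\sum_j\ell(u^j)+F(\mu_t^N)\Big)dt+\psi_{k+1}(\mu^N_{s+\tau})\Big]\\
&\qquad\le\E\Big[\tau\int\ell\,d\pi+\Sc\psi_{k+1}(\Theta_\sharp\pi)\Big]+C(\tau^{3/2}+\lambda)
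=\E\psi_k(\mu^N_s)+C(\tau^{3/2}+\lambda).
\end{align*}
Summing over $k$ gives $V^N(\br_0)\le\psi_0(\mu_0)+C\lambda^{1/3}$.

\medskip
\noindent\emph{Step 5: The limit problem.} Repeat Steps 2--4 for \eqref{eq:limit}, with $w=B$ and with empirical measures replaced by conditional laws given $B$. In place of Lemma~\ref{lem:lln} we have the identity
\[
\Law(Z_{s+\tau}\,|\,B)=\Gamma_\tau^0\big(\Law(Z_s\,|\,B),\,B_{s+\cdot}-B_s\big),
\]
in which $\Law(Z_s\,|\,B)$ depends only on $B$ up to time $s$. There is no sampling error. Therefore
\[
\varphi_0-C\sqrt\tau\le U\le\psi_0+C\sqrt\tau .
\]
Together with \eqref{eq:order} and Steps 3 and 4, this proves the theorem. The last display holds for every $n$, so $U$ is also Lipschitz.
\end{proof}

For the corollary we show that the individual measurements reduce a symmetric state to an almost product state in a vanishing time.

\begin{proof}[Proof of Corollary~\ref{cor:bose}]
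Put $\tau=N^{-1/4}$ and fix an admissible control. By Lemma~\ref{lem:dec} there is a deterministic $s\le\tau$ with $\E\kappa_s\le C\tau$. The swap of two particles has expectation $1$ at time $0$, and its drift is bounded. Its expectation in $\rho_j\otimes\rho_l$ is $\rho_j\cdot\rho_l$. Averaging over pairs gives $\E|\bar\rho(s)|^2\ge1-C\tau$.

Let $x$ be the projection onto a top eigenvector of $\bar\rho(s)$, chosen measurably. Then $x\cdot\bar\rho(s)\ge|\bar\rho(s)|^2$. Hence $\br_s$ is $\eta$-close to $(x,\dots,x)$ with $\eta=1-|\bar\rho(s)|^2$. We have $\E\eta\le C\tau$ and $|x-\bar\rho(s)|^2\le2\eta$.

For fixed $O^1,\dots,O^k\in\Sb$, estimate \eqref{eq:var} and the bound on $\Lc_t^*$ for $k$-particle operators give
\[
\E\prod_i\big(O^i\cdot\bar\rho(s)\big)=\E\av{\bar O^1\cdots\bar O^k}_s+o(1)=\av{\bar O^1\cdots\bar O^k}_0+o(1)\longrightarrow\int\prod_i(O^i\cdot y)\,\mathfrak m(dy).
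\]
So the law of $x$ converges to $\mathfrak m$, along any sequence of controls.

The cost incurred on $[0,s]$ is $\Oc(\tau)$, and shortening the horizon by $s$ changes $U$ by $\Oc(\sqrt\tau)$. Conditionally on $\Fc_s$, the rest of the control is admissible for the initial state $\br_s$. The constants in Theorem~\ref{thm:control} are uniform for horizons in $[T/2,T]$. So that theorem shows that the total cost is at least $\E U(\delta_x)-o(1)$. Conversely, use a constant control up to the time $s$ associated with it, followed by the feedback of Step 4 above. This costs at most $\E U(\delta_x)+o(1)$. Since $U$ is continuous, the corollary follows.
\end{proof}

\end{document}
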